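\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\bf\Large A Kruskal--Katona type theorem for the tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tur\'an's problem for the tetrahedron $K_4^3$ asks how many edges a $K_4^3$-free $3$-uniform hypergraph $\cH$ can have for a given number of vertices, and it has been open since 1941. We solve asymptotically the version in which the size of the shadow $\partial\cH$ is given instead. We prove that $|\cH|\le \frac{\sqrt6}{9}|\partial\cH|^{3/2}$, that the constant is best possible, and that every nearly extremal hypergraph is close to a single construction, which differs from the one in Tur\'an's conjecture. This answers a question of Liu and Mukherjee and determines the feasible region of $K_4^3$ for all shadow densities up to $3/4$. The proof can be checked by hand.
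\end{abstract}

\section{Introduction}\label{SEC:intro}
We identify an $r$-uniform hypergraph (an \emph{$r$-graph}) $\cH$ with its set of edges and write $V(\cH)$ for its vertex set. The \emph{shadow} of $\cH$ is
\[
\partial\cH=\left\{A\in\binom{V(\cH)}{r-1}\colon A\subset B\text{ for some }B\in\cH\right\}.
\]
The Kruskal--Katona theorem \cite{KR63,KA68} determines the largest possible value of $|\cH|$ when $|\partial\cH|$ is given. For $3$-graphs, Lov\'asz's form of the theorem and Keevash's stability version of it read as follows.

\begin{theorem}[Lov\'asz \cite{LO93}]\label{THM:Lovasz}
If $\cH$ is a $3$-graph with $|\partial\cH|=\binom{x}{2}$ for a real number $x\ge3$, then $|\cH|\le\binom{x}{3}$.
\end{theorem}

\begin{theorem}[Keevash \cite{KE08}]\label{THM:Keevash}
For every $\delta>0$ there is $\epsilon>0$ with the following property. If $\cH$ is a $3$-graph with $|\partial\cH|=\binom{x}{2}$ and $|\cH|\ge(1-\epsilon)\binom{x}{3}$, where $x\ge 3$, then some set of at most $\lceil x\rceil$ vertices contains all but at most $\delta\binom{x}{3}$ edges of $\cH$.
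\end{theorem}

A $3$-graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The largest size of an $F$-free $3$-graph on $n$ vertices is denoted by ${\rm ex}(n,F)$, and $\pi(F)=\lim_{n\to\infty}{\rm ex}(n,F)/\binom n3$ is the \emph{Tur\'an density} of $F$. Liu and Mubayi \cite{LM21} began a systematic study of the problem that lies between those of Tur\'an and of Kruskal and Katona:
\[
\mbox{How large can an $F$-free hypergraph with a shadow of given size be?}
\]
They obtained tight bounds for cancellative hypergraphs and for hypergraphs without expansions of cliques, and Liu and Mukherjee \cite{LMu20} proved the corresponding stability theorems. At the end of their paper, Liu and Mukherjee proposed looking for a Kruskal--Katona type theorem for the complete $3$-graph on four vertices $K_4^3$, whose Tur\'an density is unknown, and asked whether such a theorem would have a stability version. We prove the theorem and its stability version.

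\subsection{Tetrahedron-free hypergraphs}
Tur\'an \cite{TU41} conjectured that $\pi(K_4^3)=5/9$. His construction has three equal parts $V_1,V_2,V_3$. Its edges are the triples that meet all three parts and the triples with two vertices in $V_i$ and one in $V_{i+1}$, with indices modulo $3$. De Caen's inequality \cite{DC83} gives $\pi(K_4^3)\le2/3$, and Chung and Lu \cite{CL99} proved that $\pi(K_4^3)\le(3+\sqrt{17})/12=0.5935\ldots$. Computations with flag algebras lowered the bound to $0.561666$ (Razborov \cite{RA10}; see also \cite{BT11}), then to $0.5615$ (Baber \cite{BA12}), and recently to $0.557789$ (Jeong, Park, Im, Lee and Yang \cite{JPILY26}). Balogh, Clemen and Lidick\'y \cite{BCL22} used the same method to find the asymptotic maximum of the sum of squared codegrees, and the exact maximum for large $n$ was found in \cite{BCD25}.

For disjoint sets $A$ and $B$ let $\cS(A,B)$ consist of all triples with two vertices in $A$ and one in $B$. Among any four vertices of $A\cup B$, three lie in $A$ or two lie in $B$, so $\cS(A,B)$ is $K_4^3$-free. No pair inside $B$ belongs to its shadow. Hence for $|A|=|B|=\lfloor x/2\rfloor$ we have
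\[
|\partial\cS(A,B)|\le\frac{3x^2}{8}\quad{\rm and}\quad|\cS(A,B)|=\frac{x^3}{16}-O(x^2).
\]
Our main result says that this construction is asymptotically optimal.

\begin{theorem}\label{THM:main}
Let $\cH$ be a $K_4^3$-free $3$-graph with $|\partial\cH|=3x^2/8$ for a real number $x\ge0$. Then $|\cH|\le x^3/16$. Equivalently,
\[
|\cH|\le\frac{\sqrt6}{9}\,|\partial\cH|^{3/2}.
\]
\end{theorem}

Following \cite{LM21}, let $g(K_4^3,\alpha)$ be the largest limit of $|\cH|/\binom n3$ along a sequence of $K_4^3$-free $3$-graphs on $n\to\infty$ vertices with $|\partial\cH|/\binom n2\to\alpha$. The \emph{feasible region} of $K_4^3$ is the region under this function, and the maximum of the function is $\pi(K_4^3)$.

\begin{corollary}\label{COR:region}
For every $\alpha\in[0,1]$ we have $g(K_4^3,\alpha)\le\alpha^{3/2}/\sqrt3$, with equality if and only if $\alpha\le3/4$.
\end{corollary}

Note that $1/\sqrt3=0.5773\ldots$ is larger than $\pi(K_4^3)$. So the hypergraphs that are extremal for Tur\'an's problem are not extremal here, which is why Theorem~\ref{THM:main} can be proved without settling Tur\'an's conjecture.

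\subsection{Stability}
Brown \cite{BR83} and Kostochka \cite{KO82} found many different $K_4^3$-free $3$-graphs of density $5/9$. If Tur\'an's conjecture is true, then his problem has no stability theorem (see \cite{LM22}). The problem with a given shadow does have one.

\begin{theorem}\label{THM:stability}
For every $\delta>0$ there exist $\epsilon>0$ and $n_0$ with the following property. Let $x\ge n_0$ be a real number and let $\cH$ be a $K_4^3$-free $3$-graph with
\[
|\partial\cH|=\frac{3x^2}{8}\quad{\rm and}\quad|\cH|\ge(1-\epsilon)\frac{x^3}{16}.
\]
Then there are disjoint sets $A,B\subset V(\cH)$, each of size at most $x/2$, such that all but at most $\delta x^3$ edges of $\cH$ belong to $\cS(A,B)$.
\end{theorem}

Both proofs start with a symmetrization, in the spirit of Zykov \cite{ZY49} and of Motzkin and Straus \cite{MS65}, that keeps the weight of the shadow fixed instead of the weight of the vertex set. It leaves us with a weighted $3$-graph in which every pair is covered, so that the shadow depends only on the sum $\sigma$ of the squared weights. For $\sigma\ge1/4$ a weighted form of de Caen's argument suffices. For $\sigma<1/4$ we use a sum of squares on five vertices, of the kind produced by Razborov's flag algebras \cite{RA07}. The new points are that its coefficients vary with $\sigma$, and that we keep the contribution of samples with repeated vertices, which is usually discarded as an error term. No earlier bound on $\pi(K_4^3)$ is used.

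We prove Theorem~\ref{THM:main} in Section~\ref{SEC:bound}. Theorem~\ref{THM:stability} and Corollary~\ref{COR:region} are proved in Section~\ref{SEC:stability}, and Section~\ref{SEC:remarks} contains some remarks and open problems.

\section{The Kruskal--Katona type bound}\label{SEC:bound}

\subsection{Preliminaries}
Let $\cH$ be a $3$-graph. Two vertices are \emph{adjacent} if they form a pair in $\partial\cH$, and a set is \emph{$2$-covered} if any two distinct vertices in it are adjacent. A \emph{weighting} of $\cH$ is a map $w\colon V(\cH)\to[0,\infty)$, and we write $w(S)=\sum_{v\in S}w_v$. A weighting is \emph{normalized} if $w(V(\cH))=1$, and it is \emph{$2$-covered} if its support is. Summing over ordered pairs and triples, define
\[
p(w)=\sum_{(a,b)\colon ab\in\partial\cH}w_aw_b,\qquad
t(w)=\sum_{(a,b,c)\colon abc\in\cH}w_aw_bw_c .
\]
The weighted codegrees and degrees are
\[
d(ab)=\sum_{c\colon abc\in\cH}w_c,\qquad \ell(a)=\sum_{b}w_b\,d(ab).
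\]
For a normalized weighting we also put
\[
\sigma=\sum_vw_v^2,\qquad\tau=\sum_vw_v^3,\qquad\theta=\sum_vw_v^2\,\ell(v).
\]
If $w$ is normalized and $2$-covered, then $p(w)=1-\sigma$. We omit the argument $w$ when no confusion can arise.

Call a function of $w$ \emph{local} if it is a finite sum of functions of the form
\begin{equation}\label{equ:local}
w\mapsto\psi(w(N))\prod_{v\in K}w_v,
\end{equation}
where $K$ is a $2$-covered set of at least two vertices, every vertex of $N$ is adjacent to every vertex of $K$, and $\psi\colon\mathbb R\to\mathbb R$ is convex. The function $\psi$ may be a constant of either sign, so both $t$ and $-t$ are local.

\begin{lemma}\label{LEM:symmetrization}
Let $w$ be a weighting of a $3$-graph $\cH$ with $p(w)>0$. There is a random weighting $W$ of $\cH$, taking finitely many values, such that $W$ is always $2$-covered, $p(W)=p(w)$ always holds, and $F(w)\le\E F(W)$ for every local function $F$. In particular, $\E\,t(W)=t(w)$.
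\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:symmetrization}]
We use induction on the size of the support. If $w$ is $2$-covered, take $W=w$. If some vertex of the support is adjacent to no vertex of the support, then changing its weight to $0$ affects neither $p$ nor any function of the form \eqref{equ:local}, and we apply induction.

Otherwise choose distinct nonadjacent vertices $u,v$ in the support and fix all other weights. Then $p$ is an affine function of $(w_u,w_v)$ in which both variables have positive coefficients. So the nonnegative values of $(w_u,w_v)$ that preserve $p$ form a segment, and both ends of this segment have smaller support than $w$. Every function \eqref{equ:local} is convex on the segment. Indeed, if $K$ contains one of $u,v$, then it does not contain the other, $N$ contains neither, and the function is affine. If $K$ contains neither, then the product is constant and $w(N)$ is affine. Now choose an end of the segment at random so that its expectation is $w$, and apply induction to it.
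\end{proof}

The next lemma is de Caen's argument \cite{DC83}, with the weights of the three vertices of an edge taken into account.

\begin{lemma}\label{LEM:four}
Let $w$ be a normalized weighting of a $K_4^3$-free $3$-graph with $p>0$. Then
\[
\frac{t^2}{p}+\theta\le\frac23\,t.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:four}]
Let $abc$ be an edge. A vertex outside this edge forms an edge with at most two of the pairs $ab,bc,ca$, and each of $a,b,c$ does so with exactly one. Hence
\[
d(ab)+d(bc)+d(ca)\le2-w_a-w_b-w_c.
\]
Multiplying by $w_aw_bw_c$ and summing over ordered edges gives $3\sum_{(a,b)}w_aw_b\,d(ab)^2\le2t-3\theta$. The sum on the left is at least $t^2/p$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}
For a parameter $\beta\in[0,1/3]$ define
\begin{equation}\label{equ:xi}
\xi=\frac{9\beta}{(1+4\beta)(5+6\beta)}
\end{equation}
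and
\begin{equation}\label{equ:P}
P_\beta(y)=18-24(1+\beta)y(1-y)+12\beta^2y(2y-1)-4\xi(1+y).
\end{equation}
The quadratic $P_\beta$ is convex. We have $0\le\xi\le3/16$, since $(1+4\beta)(5+6\beta)-48\beta=(1-2\beta)(5-12\beta)>0$.

The core of the proof is Lemma~\ref{LEM:five} below, and Lemma~\ref{LEM:calculus} tells us how to choose $\beta$ in it. We prove these two lemmas in Sections~\ref{SUBSEC:five} and~\ref{SUBSEC:calculus}.

\begin{lemma}\label{LEM:five}
Let $w$ be a normalized weighting of a $K_4^3$-free $3$-graph and let $\beta\in[0,1/3]$. Then
\[
30t+3\sum_{(u,v)\colon u\ne v}w_u^2w_v\,P_\beta(d(uv))\le(18-4\xi)(1-\tau).
\]
\end{lemma}

\begin{lemma}\label{LEM:calculus}
Let $\sigma,\tau,\lambda$ be real numbers with $0\le\sigma<1/4$, $0\le\tau\le\sigma^{3/2}$ and $\sqrt{(1-\sigma)/3}\le\lambda\le1$. Then for $\beta=(1-2\sqrt\sigma)/3$ we have
\[
30\lambda(1-\sigma)+3(\sigma-\tau)P_\beta(\lambda)>(18-4\xi)(1-\tau).
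\]
\end{lemma}

Let $\gamma$ be the supremum of $t(w)/p(w)^{3/2}$ over all $K_4^3$-free $3$-graphs and all their $2$-covered weightings $w$ with $p(w)>0$. This ratio does not change when $w$ is scaled. Suppose that $w$ is normalized and $2$-covered, and let $z$ be a vertex of largest weight. Then $p=1-\sigma\ge1-w_z$. Also $t\le3(1-w_z)^2$, since every edge has at least two vertices other than $z$. Thus
\begin{equation}\label{equ:heavy}
t/p^{3/2}\le3\sqrt{1-w_z},
\end{equation}
and $\gamma$ is finite. On the other hand, consider $\cS(A,\{z\})$ with weight $1/2$ on $z$ and weight $1/2$ spread evenly over $A$. As $|A|\to\infty$ we have $t\to3/8$ and $p\to3/4$, so $\gamma\ge1/\sqrt3$.

\begin{lemma}\label{LEM:key}
We have $\gamma=1/\sqrt3$. Moreover, along every sequence of $K_4^3$-free $3$-graphs with normalized $2$-covered weightings such that $t/p^{3/2}\to\gamma$, we have
\[
p\to\frac34,\qquad w_z\to\frac12,\qquad\ell(z)\to\frac14,
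\]
where $z$ denotes a vertex of largest weight.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:key} using Lemmas~\ref{LEM:five} and~\ref{LEM:calculus}]
Consider such a sequence; one exists by the definition of $\gamma$. It is enough to treat subsequences along which $\sigma$ and $\tau$ converge, say to $\sigma_0$ and $\tau_0$. By \eqref{equ:heavy} and $\gamma\ge1/\sqrt3$ we may assume that $p\ge1-w_z\ge1/28$. Put $\lambda=\gamma\sqrt{1-\sigma_0}>0$. Then $t\to\lambda(1-\sigma_0)$.

\begin{claim}\label{CLAIM:regular}
We have $\sum_vw_v\,|\ell(v)-\lambda(1-w_v)|=o(1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:regular}]
Let $\zeta_v\in\{-1,1\}$ be the sign of $\ell(v)-\lambda(1-w_v)$. Fix $\eta\in(0,1/2)$ and put $w'_v=(1+\eta\zeta_v)w_v$. With absolute implied constants,
\[
t(w')=t+3\eta\sum_v\zeta_vw_v\ell(v)+O(\eta^2),\qquad
p(w')=p+2\eta\sum_v\zeta_vw_v(1-w_v)+O(\eta^2).
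\]
Both $p$ and $p(w')$ are at least $1/112$, so
\[
\gamma\,p(w')^{3/2}=t+3\eta\lambda\sum_v\zeta_vw_v(1-w_v)+O(\eta^2)+o(1).
\]
As $w'$ is $2$-covered, $t(w')\le\gamma\,p(w')^{3/2}$. Hence the sum in the claim is at most $O(\eta)+o(1)$, and $\eta$ is arbitrary.
\end{proof}

Claim~\ref{CLAIM:regular} implies that $\theta\to\lambda(\sigma_0-\tau_0)$. Passing to the limit in Lemma~\ref{LEM:four} and dividing by $\lambda$, we obtain
\begin{equation}\label{equ:four-limit}
\lambda(1-\sigma_0)+\sigma_0-\tau_0\le\frac23(1-\sigma_0).
\end{equation}

\begin{claim}\label{CLAIM:upper}
We have $\lambda\le\frac23(1-\sigma_0)$ and $\sigma_0\le1/4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:upper}]
Every vertex satisfies $\ell(v)\le(1-w_v)^2$ and $1-w_v\ge1/28$. So by Claim~\ref{CLAIM:regular},
\[
\lambda\sigma-(\sigma-\tau)=\sum_vw_v^2\,\frac{\lambda(1-w_v)-(1-w_v)^2}{1-w_v}\le28\sum_vw_v\,|\lambda(1-w_v)-\ell(v)|=o(1).
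\]
Thus $\sigma_0-\tau_0\ge\lambda\sigma_0$, and \eqref{equ:four-limit} gives $\lambda\le\frac23(1-\sigma_0)$. Together with $\lambda\ge\sqrt{(1-\sigma_0)/3}$ this yields $1-\sigma_0\ge3/4$.
\end{proof}

\begin{claim}\label{CLAIM:lower}
We have $\sigma_0=1/4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:lower}]
Suppose that $\sigma_0<1/4$ and let $\beta=(1-2\sqrt{\sigma_0})/3$. We have $\sum_{u\ne v}w_u^2w_v=\sigma-\tau$ and $\sum_{u\neq v}w_u^2w_v\,d(uv)=\theta$. Bounding the convex function $P_\beta$ from below by its tangent at $\lambda$ gives
\[
\sum_{u\ne v}w_u^2w_v\,P_\beta(d(uv))\ge(\sigma-\tau)P_\beta(\lambda)+P'_\beta(\lambda)\big(\theta-\lambda(\sigma-\tau)\big).
\]
The last term tends to $0$, so Lemma~\ref{LEM:five} implies that
\[
30\lambda(1-\sigma_0)+3(\sigma_0-\tau_0)P_\beta(\lambda)\le(18-4\xi)(1-\tau_0).
\]
Since $\tau\le w_z\sigma\le\sigma^{3/2}$ and $\sqrt{(1-\sigma_0)/3}\le\lambda\le2/3$, this contradicts Lemma~\ref{LEM:calculus}.
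\end{proof}

Now $p\to3/4$, and Claim~\ref{CLAIM:upper} gives $\gamma\sqrt3/2=\lambda\le1/2$. Therefore $\gamma=1/\sqrt3$ and $\lambda=1/2$. Inequality \eqref{equ:four-limit} becomes $\tau_0\ge1/8$. Since $\tau/\sigma\le w_z\le\sqrt\sigma$, it follows that $w_z\to1/2$. Finally, Claim~\ref{CLAIM:regular} gives $\ell(z)\to1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $w$ be any weighting of $\cH$ with $p(w)>0$, and let $W$ be given by Lemma~\ref{LEM:symmetrization}. By Lemma~\ref{LEM:key},
\begin{equation}\label{equ:weighted}
t(w)=\E\,t(W)\le\frac{p(w)^{3/2}}{\sqrt3}.
\end{equation}
We may assume that $x>0$. If every vertex has weight $1/x$, then $p(w)=3/4$ and $t(w)=6|\cH|/x^3$. So \eqref{equ:weighted} says that $|\cH|\le x^3/16$.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:five}}\label{SUBSEC:five}
\begin{proof}[Proof of Lemma~\ref{LEM:five}]
Define a symmetric $4\times4$ matrix $\Phi$ by
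\begin{align*}
\Phi_{11}&=18+72\beta-36\beta^2-16\xi, & \Phi_{13}&=-6+12\beta-9\beta^2+\xi,\\
\Phi_{12}&=-6-24\beta+18\beta^2-12\xi, & \Phi_{23}&=-4-10\beta-7\beta^2+\xi,\\
\Phi_{14}&=-18-10\xi, & \Phi_{33}&=5+8\beta+5\beta^2,\\
\Phi_{22}&=14+8\beta+8\beta^2-8\xi, & \Phi_{34}&=6+6\beta+3\beta^2+\xi,\\
\Phi_{24}&=6-12\beta-6\beta^2-6\xi, & \Phi_{44}&=18-4\xi.
\end{align*}

\begin{claim}\label{CLAIM:psd}
There are vectors $\phi_1,\phi_2,\phi_3,\phi_4\in\mathbb R^3$ with $\Phi_{ab}=\langle\phi_a,\phi_b\rangle$ for all $a,b$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:psd}]
We have $\Phi_{a3}=(\Phi_{a4}-\Phi_{a2})/2$ for every $a$. So once $\phi_1,\phi_2,\phi_4$ are found, we can take $\phi_3=(\phi_4-\phi_2)/2$. It thus suffices to show that the principal submatrix of $\Phi$ on $\{1,2,4\}$ is positive semidefinite. Add its last row to its first row, do the same with the columns, and divide by $2$. The result is
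\[
Q=\begin{pmatrix}
36\beta-18\beta^2-20\xi & -18\beta+6\beta^2-9\xi & -7\xi\\
-18\beta+6\beta^2-9\xi & 7+4\beta+4\beta^2-4\xi & 3-6\beta-3\beta^2-3\xi\\
-7\xi & 3-6\beta-3\beta^2-3\xi & 9-2\xi
\end{pmatrix}.
\]
The lower right $2\times2$ block is positive definite, as its diagonal entries exceed $6$ and its other entries lie in $[0,3]$. So we only need $\det Q\ge0$. Expanding the determinant and then substituting \eqref{equ:xi}, we get
\begin{align*}
\frac{\det Q}{54}
&=3\beta(12-8\beta+8\beta^2-12\beta^3+2\beta^4+\beta^5)-2\xi(10+44\beta+14\beta^2+\beta^3-9\beta^4)-\xi^2(1+4\beta)\\
&=\frac{3\beta^2}{(1+4\beta)(5+6\beta)}\left(8-\frac{27}{5+6\beta}+\beta\,(36-50\beta-56\beta^2-231\beta^3)+74\beta^5+24\beta^6\right).
\end{align*}
This is nonnegative, because $27/5<8$ and $50/3+56/9+231/27<36$.
\end{proof}

Let $\Gamma$ be a graph on $[5]$ without isolated vertices. For distinct $i,j\in[5]$ let $I_i$ and $I_j$ be the sets of neighbors of $i$ and of $j$ in $[5]\setminus\{i,j\}$, and put
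\[
\kappa(ij)=3|I_i\cap I_j|-|I_i|\,|I_j|.
\]
Let $(\mu_1,\mu_2,\mu_3)=(1,1+\beta,0)$ and $(\nu_1,\nu_2,\nu_3,\nu_4)=(0,1-\beta,2,0)$. If $i$ and $j$ have degrees $a$ and $b$ in $\Gamma$, define
\[
\omega(ij)=\begin{cases}
\Phi_{ab}+2\nu_a\nu_b\,\kappa(ij)&\text{if }ij\in\Gamma,\\
6\mu_a\mu_b\,\kappa(ij)&\text{if }ij\notin\Gamma.
\end{cases}
\]

\begin{claim}\label{CLAIM:table}
Every graph $\Gamma$ on $[5]$ without isolated vertices satisfies
\[
\Delta(\Gamma):=30(|\Gamma|-4)-40\xi-\sum_{i<j}\omega(ij)\ge0.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:table}]
Let $\Phi(\Gamma)$ be the sum of the terms $\Phi_{ab}$ over the edges of $\Gamma$. Let $M_{ab}$ be the sum of $\kappa$ over the non-edges whose ends have degrees $a$ and $b$, and let $N_{ab}$ be the corresponding sum over the edges. Then
\begin{align*}
\sum_{i<j}\omega(ij)=\Phi(\Gamma)&+6\big(M_{11}+(1+\beta)M_{12}+(1+\beta)^2M_{22}\big)\\
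&+2\big((1-\beta)^2N_{22}+2(1-\beta)N_{23}+4N_{33}\big).
\end{align*}
Up to isomorphism there are $34$ graphs on five vertices, and $11$ of them have an isolated vertex. Table~\ref{TAB} lists the other $23$ together with $\Delta(\Gamma)$, where $\beta$ and $\xi$ are treated as independent variables. Every nonzero entry of the last column is positive, even after we delete its positive nonconstant terms and put $\beta=1/3$ and $\xi=3/16$. The closest case is the four-cycle with a pendant edge, for which $24-56/3-1/9-81/16=23/144$.
\end{proof}

\begin{table}[t]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}llccl@{}}
\toprule
$\Gamma$ & $\Phi(\Gamma)$ & $M_{11},M_{12},M_{22}$ & $N_{22},N_{23},N_{33}$ & $\Delta(\Gamma)$\\
\midrule
$12,23,45$ & $\Phi_{11}+2\Phi_{12}$ & $-2,-4,0$ & $0,0,0$ & $0$\\
\midrule
$12,13,23,45$ & $\Phi_{11}+3\Phi_{22}$ & $0,-12,0$ & $6,0,0$ & $0$\\
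$12,23,34,45$ & $2\Phi_{12}+2\Phi_{22}$ & $-1,-2,-1$ & $-2,0,0$ & $12+48\beta-42\beta^2$\\
$12,13,14,45$ & $\Phi_{12}+2\Phi_{13}+\Phi_{23}$ & $0,2,0$ & $0,-2,0$ & $18-10\beta+7\beta^2-31\xi$\\
$12,13,14,15$ & $4\Phi_{14}$ & $12,0,0$ & $0,0,0$ & $0$\\
\midrule
$12,23,34,45,15$ & $5\Phi_{22}$ & $0,0,-5$ & $-5,0,0$ & $0$\\
$12,13,23,14,25$ & $2\Phi_{13}+2\Phi_{23}+\Phi_{33}$ & $-1,2,0$ & $0,2,-1$ & $39-16\beta+27\beta^2-44\xi$\\
$12,13,14,15,23$ & $2\Phi_{14}+\Phi_{22}+2\Phi_{24}$ & $2,4,0$ & $2,0,0$ & $0$\\
$12,23,34,14,15$ & $\Phi_{13}+2\Phi_{22}+2\Phi_{23}$ & $0,0,2$ & $-2,-4,0$ & $24-56\beta-\beta^2-27\xi$\\
$12,13,23,14,45$ & $\Phi_{12}+\Phi_{22}+3\Phi_{23}$ & $0,-4,-2$ & $2,0,0$ & $66+102\beta+3\beta^2-23\xi$\\
\midrule
$12,13,23,24,35,45$ & $\Phi_{22}+4\Phi_{23}+\Phi_{33}$ & $0,0,-2$ & $-1,-2,-1$ & $87+36\beta+29\beta^2-36\xi$\\
$13,14,15,23,24,25$ & $6\Phi_{23}$ & $0,0,6$ & $0,-12,0$ & $96-60\beta+6\beta^2-46\xi$\\
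$12,13,14,15,23,45$ & $2\Phi_{22}+4\Phi_{24}$ & $0,0,-4$ & $4,0,0$ & $24+96\beta+24\beta^2$\\
$12,13,14,15,23,34$ & $\Phi_{14}+2\Phi_{23}+2\Phi_{24}+\Phi_{34}$ & $0,2,2$ & $0,2,0$ & $36+10\beta+11\beta^2-21\xi$\\
$12,13,23,24,34,45$ & $\Phi_{13}+2\Phi_{23}+3\Phi_{33}$ & $0,-2,0$ & $0,2,0$ & $63+4\beta+8\beta^2-43\xi$\\
\midrule
$K_5-\{25,35,45\}$ & $\Phi_{14}+3\Phi_{33}+3\Phi_{34}$ & $0,0,0$ & $0,0,6$ & $27-42\beta-24\beta^2-33\xi$\\
$K_5-\{24,25,35\}$ & $2\Phi_{23}+2\Phi_{24}+\Phi_{33}+2\Phi_{34}$ & $0,0,-1$ & $0,2,-1$ & $75+44\beta+21\beta^2-32\xi$\\
$K_5-\{34,35,45\}$ & $6\Phi_{24}+\Phi_{44}$ & $0,0,6$ & $0,0,0$ & $0$\\
$K_5-\{12,23,45\}$ & $2\Phi_{23}+5\Phi_{33}$ & $0,0,0$ & $0,-4,-2$ & $105-36\beta-11\beta^2-42\xi$\\
\midrule
$K_5-\{12,23\}$ & $2\Phi_{24}+\Phi_{33}+4\Phi_{34}+\Phi_{44}$ & $0,0,0$ & $0,0,2$ & $45-8\beta-5\beta^2-28\xi$\\
$K_5-\{12,34\}$ & $4\Phi_{33}+4\Phi_{34}$ & $0,0,0$ & $0,0,-4$ & $108-56\beta-32\beta^2-44\xi$\\
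\midrule
$K_5-\{12\}$ & $6\Phi_{34}+3\Phi_{44}$ & $0,0,0$ & $0,0,0$ & $60-36\beta-18\beta^2-34\xi$\\
\midrule
$K_5$ & $10\Phi_{44}$ & $0,0,0$ & $0,0,0$ & $0$\\
\bottomrule
\end{tabular}
\caption{The graphs on five vertices without isolated vertices, grouped by number of edges.}
\label{TAB}
\end{table}

Let $\cH$ be the $3$-graph in the lemma. Choose vertices $X_1,\dots,X_5$ independently with distribution $w$; they need not be distinct. Define a random graph $\Gamma$ on $[5]$ by
\[
ij\in\Gamma\iff\{X_k\colon k\ne i,j\}\notin\cH.
\]
If $i$ were isolated in $\Gamma$, then the four vertices $X_k$ with $k\ne i$ would be distinct and would span a $K_4^3$. So Claim~\ref{CLAIM:table} applies to $\Gamma$. Since $\E|\Gamma|=10(1-t)$ and the ten pairs are symmetric, taking expectations gives
\begin{equation}\label{equ:expectation}
30t+\E\,\omega(45)\le18-4\xi.
\end{equation}

To estimate $\E\,\omega(45)$, condition on $X_1,X_2,X_3$. For a vertex $y$ let $I(y)$ be the set of those $i\in[3]$ for which $\{y\}\cup\{X_k\colon k\in[3]\setminus\{i\}\}\notin\cH$, and define
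\[
\chi(y)=\mathbf 1_{I(y)}-\tfrac13|I(y)|\,\mathbf 1_{[3]}\in\mathbb R^3.
\]
In $\Gamma$, the neighborhoods of $5$ and $4$ inside $[3]$ are $I(X_4)$ and $I(X_5)$ respectively. Hence $\kappa(45)=3\langle\chi(X_4),\chi(X_5)\rangle$. Whether $45\in\Gamma$ is decided by $X_1,X_2,X_3$, and $X_4,X_5$ are independent. Therefore the conditional expectation of $\omega(45)$ equals
\begin{equation}\label{equ:squares}
\begin{cases}
\big\|\sum_yw_y\,\phi_{|I(y)|+1}\big\|^2+6\,\big\|\sum_yw_y\,\nu_{|I(y)|+1}\,\chi(y)\big\|^2&\text{if }\{X_1,X_2,X_3\}\notin\cH,\\[4pt]
18\,\big\|\sum_yw_y\,\mu_{|I(y)|}\,\chi(y)\big\|^2&\text{if }\{X_1,X_2,X_3\}\in\cH.
\end{cases}
\end{equation}
This is always nonnegative, and we evaluate it when $X_1,X_2,X_3$ are not distinct.

If $X_1=X_2=X_3$, which has probability $\tau$, then $I(y)=[3]$ for every $y$, and \eqref{equ:squares} equals $\Phi_{44}=18-4\xi$.

Suppose that $X_1=X_2=u$ and $X_3=v\ne u$. If $uvy\in\cH$, then $I(y)=\{3\}$ and $\|\chi(y)\|^2=2/3$. Otherwise $I(y)=[3]$ and $\chi(y)=0$. So with $d=d(uv)$, the expression \eqref{equ:squares} equals
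\[
\big(\Phi_{22}+4(1-\beta)^2\big)d^2+2\Phi_{24}\,d(1-d)+\Phi_{44}(1-d)^2=P_\beta(d).
\]
The same holds for the other two positions of $v$. Consequently
\[
\E\,\omega(45)\ge(18-4\xi)\tau+3\sum_{u\ne v}w_u^2w_v\,P_\beta(d(uv)),
\]
and the lemma follows from \eqref{equ:expectation}.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:calculus}}\label{SUBSEC:calculus}
\begin{proof}[Proof of Lemma~\ref{LEM:calculus}]
Let $D$ be the left side of the desired inequality minus the right side, and let $s=\sqrt\sigma\in[0,1/2)$. Note that $\lambda>1/2$. For $y\in[1/2,1]$, formula \eqref{equ:P} gives $P'_\beta(y)\ge-4\xi\ge-1$ and $P_\beta(y)\ge18-8-3/2>6$. Hence $D$ is increasing in $\lambda$ and decreasing in $\tau$, and we may assume that $\lambda=\sqrt{(1-s^2)/3}$ and $\tau=s^3$. Then
\begin{equation}\label{equ:D}
\frac{D}{1-s}=30\lambda(1+s)+3s^2P_\beta(\lambda)-(18-4\xi)(1+s+s^2).
\end{equation}

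Write $\lambda=1/2+u$ and $k=(1-4s^2)/12$. Then $u+u^2=k$, so $0<u\le k$. We have $\lambda(1-\lambda)=1/4-u^2$, and therefore
\[
30\lambda=15+30k-30u^2\quad{\rm and}\quad P_\beta(\lambda)\ge12-6\beta+24u^2-6\xi-4\xi k.
\]
Since $\beta=(1-2s)/3$, we also have $3+3s-18s^2+18s^2\beta=36k(1+s)$. Substituting these into \eqref{equ:D} gives
\[
\frac{D}{1-s}\ge\xi\,(4+4s-15s^2+4s^4)-6k(1+s)-u^2(30+30s-72s^2).
\]
The last bracket is positive, so we may replace $u^2$ by $k^2$. By \eqref{equ:xi} we have $\xi=\frac{9(1-2s)}{(7-8s)(7-4s)}$. Thus
\begin{align*}
\frac{D}{1-s}&\ge\frac{9(1-2s)(4+4s-15s^2+4s^4)}{(7-8s)(7-4s)}-\frac{(1-4s^2)(17+17s-32s^2-20s^3+48s^4)}{24}\\
&=\frac{(1-2s)^2\,q(s)}{24(7-8s)(7-4s)},
\end{align*}
where
\[
q(s)=31-145s+112s^2+2876s^3-896s^4-3136s^5+1536s^6.
\]
For $0\le s\le1/2$ we have $896s^4+3136s^5\le1232s^3$, so $q(s)\ge31-145s+1644s^3$. The AM--GM inequality gives $15+15+1000s^3\ge180s$. Hence $q(s)>0$ and $D>0$.
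\end{proof}

\section{Stability}\label{SEC:stability}

\subsection{Preliminaries}
Lemma~\ref{LEM:key} describes the nearly extremal $2$-covered weightings. To return to the original $3$-graph, we measure the distance from $\cS(A,B)$ by a local function, whose expectation cannot decrease under symmetrization. For other uses of symmetrization in stability proofs see \cite{LMR23}.

Call an ordered triple $T=(a,b,c)$ of pairwise adjacent vertices \emph{hollow} if $abc\notin\cH$, and write $w^T=w_aw_bw_c$. Let $A_T$ be the set of vertices that are adjacent to each of $a,b,c$ and form an edge with none of the pairs $ab,bc,ca$. Let $B_T$ be the set of vertices that form an edge with all three pairs. These two sets are disjoint. Let $e_T(w)$ be the sum of $w_uw_{u'}w_v$ over all $(u,u',v)\in A_T\times A_T\times B_T$ with $uu'v\in\cH$. Summing over hollow triples, define
\[
h(w)=\sum_Tw^T,\qquad F(w)=\sum_Tw^Tf_T(w),
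\]
where
\[
f_T(w)=\Big(w(A_T)-\frac12\Big)^2+\Big(w(B_T)-\frac12\Big)^2+\frac18-e_T(w).
\]
The six vertices in any term of $w^Te_T(w)$ form a $2$-covered set. It follows that $-h$ and $F$ are local.

\begin{lemma}\label{LEM:F}
The following statements hold for weightings $w$ of $K_4^3$-free $3$-graphs with $p(w)=3/4$.
\begin{itemize}
\item[(a)] We have $e_T(w)\le1/8$ for every hollow triple $T$, and $F(w)\le2$.
\item[(b)] Along every sequence of such weightings that are $2$-covered and satisfy $t(w)\to3/8$, we have $h(w)\to1/8$ and $F(w)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:F}]
(a) By \eqref{equ:weighted} we have $3e_T(w)\le t(w)\le3/8$. Let $Z$ be the symmetric matrix with $Z_{uv}=\sqrt{w_uw_v}$ if $uv\in\partial\cH$ and $Z_{uv}=0$ otherwise. Then ${\rm tr}\,Z^2=p$, so ${\rm tr}\,Z^j\le p^{j/2}$ for $j\ge2$. Thus $h\le{\rm tr}\,Z^3\le p^{3/2}$. If $T=(a,b,c)$ and $v,v'\in A_T$, then $a,v,b,v',c$ is a closed walk of length five in $\partial\cH$. Hence $\sum_Tw^Tw(A_T)^2\le{\rm tr}\,Z^5\le p^{5/2}$, and the same holds for $B_T$. Therefore $F\le2p^{5/2}+\frac58p^{3/2}\le2$.

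(b) Apply Lemma~\ref{LEM:key} to $w/w(V(\cH))$. It shows that $w(V(\cH))\to1$, and that a vertex $z$ of largest weight satisfies $w_z\to1/2$ and $\ell(z)\to1/4$. Let $R$ be the support of $w$ with $z$ removed, and call $(a,b)\in R^2$ \emph{good} if $abz\in\cH$. As $w(R)\to1/2$, the pairs in $R^2$ that are not good have total weight $o(1)$. In particular, the hollow triples containing $z$ have total weight $o(1)$.

If all three pairs of $T\in R^3$ are good, then $T$ is hollow because $\cH$ is $K_4^3$-free, and $z\in B_T$. For the same reason, $A_T$ then contains every $v\in R$ that forms a good pair with each vertex of $T$. By Markov's inequality, all triples $T\in R^3$ outside a set of weight $o(1)$ are therefore hollow and satisfy $z\in B_T$ and $w(R\setminus A_T)=o(1)$. For these triples $w(A_T)$ and $w(B_T)$ are $1/2+o(1)$, and $e_T(w)\ge w_z(\ell(z)-o(1))=1/8-o(1)$. So $f_T(w)=o(1)$. For all other hollow triples $f_T(w)$ is bounded. Hence $h(w)\to1/8$ and $F(w)\to0$.
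\end{proof}

\subsection{Proofs of Theorem~\ref{THM:stability} and Corollary~\ref{COR:region}}
\begin{proof}[Proof of Theorem~\ref{THM:stability}]
It suffices to consider a sequence of $K_4^3$-free $3$-graphs $\cH$ with $|\partial\cH|=3x^2/8$, $x\to\infty$ and $|\cH|\ge(1-o(1))x^3/16$, and to find disjoint sets $A,B$ of size at most $x/2$ with $|\cH\setminus\cS(A,B)|=o(x^3)$.

Give every vertex weight $1/x$. Then $p(w)=3/4$ and $t(w)=3/8-o(1)$. Let $W$ be the random weighting from Lemma~\ref{LEM:symmetrization}. We always have $t(W)\le3/8$, while $\E\,t(W)=3/8-o(1)$. So with probability $1-o(1)$ we have $t(W)=3/8-o(1)$, and in this case Lemma~\ref{LEM:F}(b) gives $h(W)=1/8+o(1)$ and $F(W)=o(1)$. In the remaining case $h(W)\ge0$ and $F(W)\le2$. Since $-h$ and $F$ are local,
\[
h(w)\ge\E\,h(W)\ge\frac18-o(1)\quad{\rm and}\quad F(w)\le\E F(W)\le o(1).
\]
Hence some hollow triple $T$ has $f_T(w)\le o(1)$. As $e_T(w)\le1/8$, this means that
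\[
|A_T|=\Big(\frac12+o(1)\Big)x,\qquad|B_T|=\Big(\frac12+o(1)\Big)x,\qquad|\cH\cap\cS(A_T,B_T)|=\frac{x^3}{2}\,e_T(w)=\frac{x^3}{16}-o(x^3).
\]
Delete $o(x)$ vertices from $A_T$ and $B_T$ to obtain sets $A$ and $B$ of size at most $x/2$. This destroys $o(x^3)$ edges of $\cS(A_T,B_T)$. Since $|\cH|\le x^3/16$ by Theorem~\ref{THM:main}, only $o(x^3)$ edges of $\cH$ lie outside $\cS(A,B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:region}]
The upper bound is Theorem~\ref{THM:main}. For $\alpha\le3/4$ it is attained by $\cS(A,B)$ with $|A|=|B|=\lfloor n\sqrt{\alpha/3}\rfloor$, together with $n-2|A|$ isolated vertices.

Conversely, suppose that a sequence of $K_4^3$-free $3$-graphs on $n$ vertices attains the bound for some $\alpha>0$. Writing $|\partial\cH|=3x^2/8$, we have $x=(\sqrt{4\alpha/3}+o(1))n$ and $|\cH|=(1-o(1))x^3/16$. The sets given by Theorem~\ref{THM:stability} satisfy $|A|^2|B|/2\ge(1-o(1))x^3/16$, so both have size $(1/2-o(1))x$. Thus $(1-o(1))x\le n$, that is, $\alpha\le3/4$.
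\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
The function $g(K_4^3,\alpha)$ remains unknown for $3/4<\alpha\le1$, and determining it there would settle Tur\'an's problem. For that problem, Lemma~\ref{LEM:five} with $\beta=1/3$ and uniform weights gives
\[
\pi(K_4^3)\le\frac{141}{245}=0.5755\ldots.
\]
This is weaker than the computer-assisted bounds in \cite{RA10,BA12,JPILY26}. It does improve the bound of Chung and Lu \cite{CL99}, which is the best previous bound we know of with a proof by hand.

Let $d_{\cH}(e)$ be the number of edges of $\cH$ containing the pair $e$. Balogh, Clemen and Lidick\'y \cite{BCL22} proved that $\sum_ed_{\cH}(e)^2\le(1/6+o(1))n^4$ for every $K_4^3$-free $3$-graph on $n$ vertices. By the Cauchy--Schwarz inequality, this gives the bound of Theorem~\ref{THM:main} asymptotically when the shadow is almost complete. We do not know whether every $K_4^3$-free $3$-graph satisfies
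\[
\sum_{e\in\partial\cH}d_{\cH}(e)^2\le\frac23\,|\partial\cH|^2.
\]
This inequality would imply both results, and it would be asymptotically tight both for Tur\'an's construction and for $\cS(A,B)$ with $|A|=|B|$.

Liu and Mukherjee \cite{LMu20} also asked for a Kruskal--Katona type theorem for the Fano plane, which we have not obtained. Lemma~\ref{LEM:symmetrization} holds for every $3$-graph, so that question also reduces to one about $2$-covered weightings.

\end{document}
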